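\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{paragr}[theorem]{}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cone}[1]{#1^{\triangleright}}
\newcommand{\iso}{\overset{\sim}{\Rightarrow}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Groupoidal test categories via cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
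  We give a short proof of Guetta's comparison theorem: test categories and
  groupoidal test categories are the same, and weak test categories are
  groupoidal weak test categories. The proof works for any basic localizer and
  uses only its axioms. The main step factors the co-unit into two functors
  with aspherical slices.

  As a by-product, we weaken the hypothesis in Guetta's partial converse for
  weak test categories, and we show that the unrestricted converse is false.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Grothendieck's theory of \emph{test categories}
\cite{grothendieck,maltsiniotis,cisinski} singles out small categories whose
presheaves can replace simplicial sets as models for homotopy types. For a small
category $A$, the functor $i_A$ which takes a presheaf of sets to its category
of elements has a right adjoint $i_A^*$. One calls $A$ a \emph{weak test
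  category} when the co-unit
\[
  i_Ai_A^*(C)\to C
\]
is a weak equivalence for every small category $C$, and a \emph{test category}
when this holds for $A$ and for all its slices.

Groupoids internal to simplicial sets are also models for homotopy types, by
work of Crans \cite{crans} and of Joyal and Tierney \cite{joyaltierney}. Guetta
\cite{guetta} placed this fact within Grothendieck's theory. The category of
elements of a presheaf of \emph{groupoids} defines a second adjunction
$I_A\dashv I_A^*$, and hence notions of \emph{groupoidal weak test category} and
\emph{groupoidal test category}. His main result, valid for the weak
equivalences of any basic localizer, is the following.

\begin{theoremintro}[Guetta]
  For every small category $A$:
  \begin{enumerate}[label={\upshape(\roman*)}]
  \item being a test category and being a groupoidal test category are
    equivalent;
  \item being a weak test category implies being a groupoidal weak test
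    category.
  \end{enumerate}
\end{theoremintro}

The only earlier proof known to us is that of \cite{guetta}. It first extends to
groupoids the theory of aspherical and locally aspherical functors, using
universal weak equivalences, intervals, and base change along Grothendieck
fibrations. This gives (i). To reach (ii), it maps $A$ to a full subcategory of
$\Cat$ closed under finite products. That subcategory is totally aspherical, so
the local theory applies to it, and the conclusion is transported back to $A$.

We prove (ii) first, and directly. An object of $I_AI_A^*(C)$ is a diagram
$A/a\to C$. Allowing more general shapes $T$ with a terminal object in place of
$A/a$ gives a category $E$ and a factorization of the co-unit
\[
  I_AI_A^*(C)\overset{u}{\longrightarrow}E\overset{v}{\longrightarrow}C.
\]
The slices of $u$ are equivalent to the categories $i_Ai_A^*(T)$, which are
aspherical if $A$ is a weak test category. The slices of $v$ are contracted by
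adding a cone point to $T$. This proves (ii), and with it one half of (i). The
other half takes one paragraph. None of the groupoidal theory just listed is
needed, nor is any result on nerves, homotopy colimits or classical test
categories.

Several ingredients are borrowed. Enlarging $A$ to a full subcategory of $\Cat$
is the idea of \cite[Section 7]{guetta}, which builds on \cite[Lemme
1.7.4]{maltsiniotis}. Our contribution is to close the shapes under cones instead
of products, which removes the detour through the local theory. Contraction by a
zigzag $\id\Rightarrow K\Leftarrow\mathrm{const}$ is a classical device: it is
Quillen's conical contraction \cite{quillen78}, and it underlies the
\emph{d\'ecalages} of Cisinski and Maltsiniotis \cite{cm}. The remaining half of
(i) combines Guetta's observation that $I_A^*$ and $i_A^*$ agree on
$\Delta_1=\{0<1\}$ with Grothendieck's argument for recognizing test categories
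\cite[Section 1.5]{maltsiniotis}, which we reproduce.

Guetta also proves the converse of (ii) when $A$ has no non-trivial isomorphisms,
and leaves open whether this hypothesis is needed \cite[Section 7]{guetta}. We
recover his result under a weaker hypothesis, and we give a counterexample to the
unrestricted converse. We do not discuss pseudo-test categories or model
structures.

\medskip\noindent\textbf{Organization of the paper.}
The first two sections fix the definitions. The third contains the cone argument.
The fourth completes the proof of the theorem, together with its local and strict
variants, and then gives the partial converse. The fifth section contains the
counterexample and is not used elsewhere.

\section{Preliminaries}

\begin{notation}
  We write $\Cat$ for the category of small categories and $e$ for its terminal
  object. The \emph{slice} of a functor $u\colon D\to D'$ over an object $d'$ is
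  the category $D/d'$ of pairs $(d,u(d)\to d')$. A morphism $g\colon a\to a'$ of
  a category $A$ induces a functor $A/g\colon A/a\to A/a'$. The \emph{cone}
  $\cone{T}$ of a category $T$ is obtained by freely adjoining a new terminal
  object $\infty$. A functor $f\colon T\to T'$ extends to
  $\cone{f}\colon\cone{T}\to\cone{T'}$, with $\cone{f}(\infty)=\infty$.
\end{notation}

\begin{defn}
  A \emph{basic localizer} is a class $\cW$ of morphisms of $\Cat$, called
  \emph{weak equivalences}, subject to the following axioms.
  \begin{enumerate}[label=(W\arabic*)]
  \item Isomorphisms are in $\cW$, and $\cW$ has the 2-out-of-3 property.
  \item If $rs$ is an identity and $sr\in\cW$, then $r\in\cW$.
  \item If $T$ has a terminal object, then $T\to e$ is in $\cW$.
  \item A functor $D\to D'$ over a category $C$ is in $\cW$ as soon as all the
    induced functors $D/c\to D'/c$ are.
  \end{enumerate}
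  A small category $D$ is \emph{aspherical} if $D\to e$ is in $\cW$.
\end{defn}

The main example is the class $\cW_\infty$ of functors inducing a homotopy
equivalence of classifying spaces.

\emph{Until the end of Section~\ref{sec:comparison}, $\cW$ is an arbitrary basic
  localizer.}

\begin{paragr}\label{thmA}
  We use (W4) only with $C=D'$, where it gives Quillen's Theorem~A: \emph{a
    functor whose slices are aspherical is a weak equivalence}. This applies in
  particular to equivalences of categories, whose slices have terminal objects.
\end{paragr}

\begin{lemma}\label{homotopy}
  Let $\pi\colon D'\to D$ be a weak equivalence with two sections $s_0,s_1$, and
  let $h\colon D'\to D$ be a functor. Then $hs_0\in\cW$ if and only if
  $hs_1\in\cW$. In particular, if two endofunctors of $D$ are related by a
  natural transformation and one is in $\cW$, then so is the other.
\end{lemma}
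\begin{proof}
  By (W1), both sections are in $\cW$, so each condition is equivalent to
  $h\in\cW$. For the last assertion, take for $\pi$ the projection
  $D\times\Delta_1\to D$, whose slices $D/d\times\Delta_1$ have terminal objects.
\end{proof}

\section{Recollection of the two notions of test category}

\begin{paragr}
  Let $A$ be a small category. A presheaf of groupoids on $A$ is a strict functor
  $X$ from $A^{\op}$ to small groupoids, and morphisms of presheaves are strict
  natural transformations. We write $g^*$ for $X(g)$. The \emph{category of
    elements} $I_A(X)$ has as objects the pairs $(a,x)$, with $x$ an object of
  $X(a)$. Its morphisms $(a,x)\to(a',x')$ are the pairs
  $(g\colon a\to a',\ k\colon x\to g^*x')$, composed by
  $(g',k')(g,k)=(g'g,\,g^*(k')k)$. We regard sets as discrete groupoids and write
  $i_A$ for the restriction of $I_A$ to presheaves of sets.

  For a small category $C$, let $I_A^*(C)(a)$ be the groupoid of functors
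  $A/a\to C$ and natural isomorphisms, and let $i_A^*(C)(a)$ be its set of
  objects. This defines right adjoints of $I_A$ and $i_A$. In both cases, a
  functor $\varphi$ from the category of elements of $X$ to $C$ corresponds to
  the morphism of presheaves sending $x\in X(a)$ to the functor
  $(g\colon b\to a)\mapsto\varphi(b,g^*x)$, and $\varphi$ is recovered by
  evaluating at $\id_a$.
\end{paragr}

\begin{paragr}\label{FG}
  We set
  \[
    F_A=i_Ai_A^*\qquad\text{and}\qquad G_A=I_AI_A^*.
  \]
  Thus the objects of $G_A(C)$ are the pairs $(a,\,p\colon A/a\to C)$, and the
  morphisms $(a,p)\to(a',p')$ are the pairs
  $(g\colon a\to a',\ \sigma\colon p\iso p'\circ A/g)$. The co-unit
  $G_A(C)\to C$ sends $(a,p)$ to $p(\id_a)$, and $(g,\sigma)$ to
  \[
    p(\id_a)\xrightarrow{\ \sigma_{\id_a}\ }p'(g)\longrightarrow p'(\id_{a'}).
  \]
  The category $F_A(C)$ is the subcategory of $G_A(C)$ in which $\sigma$ is
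  required to be an identity, and its co-unit is obtained by restriction. Note
  that $F_A(e)=G_A(e)\cong A$.
\end{paragr}

\begin{defn}
  A morphism of presheaves is a \emph{weak equivalence} if its image under $I_A$
  is in $\cW$. The category $A$ is:
  \begin{enumerate}[label=(\alph*)]
  \item \emph{weak test} if $i_A^*$ preserves weak equivalences and the unit and
    co-unit of $i_A\dashv i_A^*$ are pointwise weak equivalences;
  \item \emph{local test} if all the categories $A/a$ are weak test;
  \item \emph{test} if it is weak test and local test;
  \item \emph{strict test} if it is test and totally aspherical (that is, $A$
    and the slices of the diagonal $A\to A\times A$ are aspherical).
  \end{enumerate}
  Replacing $i_A\dashv i_A^*$ by $I_A\dashv I_A^*$ defines the four corresponding
  \emph{groupoidal} notions of \cite{guetta}.
\end{defn}

\begin{paragr}\label{counit}
  As is well known, \emph{only the condition on the co-unit has to be checked}
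  in (a) and in its groupoidal version. Indeed, if the co-unit is a pointwise
  weak equivalence, then its naturality and (W1) show that the right adjoint
  preserves weak equivalences. The triangle identity and (W1) then show that the
  unit is a pointwise weak equivalence.
\end{paragr}

\section{The cone argument}

\begin{prop}\label{key}
  Let $A$ be a small category such that
  \begin{equation}\tag{$*$}\label{star}
    F_A(T)\text{ is aspherical for every small category $T$ with a terminal object.}
  \end{equation}
  Then $A$ is groupoidal weak test, and also weak test.
\end{prop}
\begin{proof}
  Let $\cT$ be the set formed by $e$, the slices $A/a$, and their iterated cones.
  Each $T\in\cT$ comes with a terminal object $t$, which is $\id_a$ for $A/a$ and
  $\infty$ for a cone.

  Fix a small category $C$. Let $E$ be the small category in which:
  \begin{itemize}[label=-]
  \item an object is a pair $(T,\,p\colon T\to C)$ with $T\in\cT$;
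  \item a morphism $(T,p)\to(T',p')$ is a pair $(f,\sigma)$, where
    $f\colon T\to T'$ is any functor and $\sigma\colon p\iso p'f$ is a natural
    isomorphism.
  \end{itemize}
  Composition is $(f',\sigma')(f,\sigma)=(f'f,\,(\sigma'f)\circ\sigma)$. By
  \ref{FG}, the co-unit is the composite
  \[
    G_A(C)\overset{u}{\longrightarrow}E\overset{v}{\longrightarrow}C,
  \]
  where $u(a,p)=(A/a,p)$ and $u(g,\sigma)=(A/g,\sigma)$, while $v(T,p)=p(t)$ and
  $v(f,\sigma)$ is the composite
  $p(t)\xrightarrow{\sigma_t}p'f(t)\to p'(t')$. By \ref{thmA} and \ref{counit},
  $A$ is groupoidal weak test provided that the slices of $u$ and $v$ are
  aspherical.

  \smallskip\noindent\emph{The slices of $u$.}
  An object of the slice over $(T,p)$ consists of an object $a$, functors
  $q\colon A/a\to C$ and $f\colon A/a\to T$, and an isomorphism
  $\sigma\colon q\iso pf$. A morphism $(a,q,f,\sigma)\to(a',q',f',\sigma')$ is a
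  morphism $(g,\tau)\colon(a,q)\to(a',q')$ of $G_A(C)$ such that
  \[
    f=f'\circ A/g\qquad\text{and}\qquad\sigma=\bigl(\sigma'(A/g)\bigr)\circ\tau.
  \]
  Given $g$ satisfying the first equation, exactly one isomorphism $\tau$
  satisfies the second, because $\sigma$ and $\sigma'$ are invertible. Hence the
  functor $(a,q,f,\sigma)\mapsto(a,f)$ from the slice to $F_A(T)$ is fully
  faithful. It is surjective on objects (take $q=pf$), so it is an equivalence.
  The slice is therefore aspherical by \eqref{star}.

  \smallskip\noindent\emph{The slices of $v$.}
  An object of $E/c$ is a triple $(T,p,\gamma\colon p(t)\to c)$. Extend $p$ to
  $p^\gamma\colon\cone{T}\to C$ by sending $\infty$ to $c$ and $t\to\infty$ to
  $\gamma$. Define an endofunctor $K$ of $E/c$ by
  \[
    K(T,p,\gamma)=(\cone{T},p^\gamma,\id_c),\qquad
    K(f,\sigma)=(\cone{f},\cone{\sigma}),
  \]
  where $\cone{\sigma}$ is $\sigma$ on $T$ and $\id_c$ at $\infty$. The
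  naturality of $\cone{\sigma}$ only has to be checked on $t\to\infty$. There it
  reads $\gamma=\gamma'\circ v(f,\sigma)$, which is the condition for
  $(f,\sigma)$ to be a morphism of $E/c$.

  The inclusions of $T$ and of $\infty$ in $\cone{T}$, paired with identity
  isomorphisms, are morphisms of $E/c$
  \[
    (T,p,\gamma)\longrightarrow K(T,p,\gamma)\longleftarrow(e,c,\id_c).
  \]
  They are natural, since $(\cone{f},\cone{\sigma})$ restricts to $(f,\sigma)$ on
  $T$ and to the identity at $\infty$. By Lemma~\ref{homotopy}, applied twice, the
  constant endofunctor $E/c\to e\to E/c$ with value $(e,c,\id_c)$ is a weak
  equivalence. So $E/c$ is aspherical by (W2).

  \smallskip
  Finally, keep in $E$ only the morphisms whose $\sigma$ is an identity. The
  functors $u$, $v$, $K$ and the two natural transformations restrict, with
  $F_A(C)$ in place of $G_A(C)$, and the slices of $u$ become isomorphic to the
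  categories $F_A(T)$. The same argument thus gives the classical fact that
  \eqref{star} makes $A$ weak test.
\end{proof}

\section{Comparison of the two notions}\label{sec:comparison}

\begin{prop}\label{interval}
  An aspherical groupoidal local test category $A$ satisfies \eqref{star}.
\end{prop}
\begin{proof}
  All isomorphisms of $\Delta_1$ are identities, so
  $F_{A/a}(\Delta_1)=G_{A/a}(\Delta_1)$. By hypothesis this category is weakly
  equivalent to $\Delta_1$, hence aspherical.

  Let $T$ have a terminal object $t$, and consider the projection
  \[
    \pi\colon F_A(T\times\Delta_1)\to F_A(T).
  \]
  An object of its slice over $(a,p)$ amounts to a morphism $g\colon b\to a$ and a
  functor $A/b\to\Delta_1$, the component $A/b\to T$ being forced to equal
  $p\circ A/g$. Since $(A/a)/g\cong A/b$ naturally in $g$, this slice is
  isomorphic to $F_{A/a}(\Delta_1)$. So $\pi$ is a weak equivalence.

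  Let $h\colon T\times\Delta_1\to T$ be the natural transformation from the
  identity to the constant functor with value $t$. Apply Lemma~\ref{homotopy} to
  $F_A(h)$ and to the sections of $\pi$ given by $0$ and $1$. It shows that the
  composite $F_A(T)\to F_A(e)\to F_A(T)$, induced by $T\to e\overset{t}{\to}T$,
  is a weak equivalence. By (W2), so is $F_A(T)\to F_A(e)\cong A$, and therefore
  $F_A(T)$ is aspherical.
\end{proof}

We can now prove the theorem of the introduction.

\begin{theorem}\label{main}
  For every small category $A$:
  \begin{enumerate}[label={\upshape(\roman*)}]
  \item $A$ is test (resp.\ local test, strict test) if and only if it is
    groupoidal test (resp.\ groupoidal local test, groupoidal strict test);
  \item if $A$ is weak test, it is groupoidal weak test.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A weak test category satisfies \eqref{star}, since $F_A(T)\to T$ is a weak
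  equivalence. So Proposition~\ref{key} gives (ii). Applying (ii) to $A$ and its
  slices gives the direct implications of (i).

  Conversely, let $A$ be groupoidal local test. Each $A/a$ is aspherical, and it
  is groupoidal local test because its slices are isomorphic to slices of $A$.
  By Propositions \ref{interval} and~\ref{key}, $A/a$ is weak test, so $A$ is
  local test. If $A$ is moreover groupoidal weak test, then $A\cong G_A(e)$ is
  aspherical, and the same two propositions show that $A$ is weak test. The
  strict notions add the same condition on both sides.
\end{proof}

The next result is a partial converse of (ii). Its hypothesis holds whenever $A$
has no non-trivial automorphisms, so it contains the partial converse of
\cite[Section 7]{guetta}.

\begin{prop}\label{partial}
  Let $A$ be a groupoidal weak test category. If no projection $A/a\to A$ has a
  non-trivial natural automorphism, then $A$ is weak test.
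\end{prop}
\begin{proof}
  We check \eqref{star}. Let $T$ have a terminal object $t$, and put
  $X=i_A^*(T)$, $D=i_A(X)=F_A(T)$ and $C=\cone{D}$. The inclusion $D\to C$
  corresponds to a morphism $\eta\colon X\to I_A^*(C)$. Let
  $\rho\colon I_A^*(C)\to Y$ be the projection to the presheaf of isomorphism
  classes.

  The morphism $\rho\eta$ is injective. Indeed, let $x,y\in X(a)$. An isomorphism
  $\eta(x)\cong\eta(y)$ of functors $A/a\to D\subset C$ projects along $D\to A$ to
  an automorphism of $A/a\to A$, which must be the identity. Its component at
  $\id_a$ is then a morphism $(a,x)\to(a,y)$ over $\id_a$, so $x=y$.

  Consequently $D$ is identified with a full subcategory of $i_A(Y)$ which
  receives no morphism from the other objects. Sending these other objects to
  $t$ extends the co-unit $D\to T$ to $i_A(Y)$. By adjunction, we get
  $r\colon Y\to X$ with $r\rho\eta=\id_X$. So $D$ is a retract of $G_A(C)$, which
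  is aspherical because $C$ has a terminal object. Every endofunctor of an
  aspherical category is in $\cW$, so the retraction is in $\cW$ by (W2), and $D$
  is aspherical.
\end{proof}

\begin{rem}
  The automorphism groups in Proposition~\ref{partial} are the isotropy groups of
  Funk, Hofstra and Steinberg \cite{fhs}. The extension step is the standard
  proof that $i_A^*(T)$ is an injective presheaf.
\end{rem}

\section{Bonus result: a counterexample for weak test categories}

\emph{In this section, $\cW=\cW_\infty$.}

\begin{paragr}\label{facts}
  Let $\Delta'$ be the category of the ordered sets $[n]=\{0<\dots<n\}$, $n\geq0$,
  and injective increasing maps. We use three published results.
  \begin{enumerate}[label=(\alph*)]
  \item $\Delta'$ is a weak test category \cite[Proposition
    1.7.25]{maltsiniotis}.
  \item For a presheaf of groupoids $Z$ on $\Delta'$, the classifying space of
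    $I_{\Delta'}(Z)$ is naturally weakly equivalent to the homotopy colimit of
    the classifying spaces $BZ_n$ \cite[Theorem 1.2]{thomason}. This homotopy
    colimit is the realization $\|Z\|$ of the semi-simplicial space $BZ_\bullet$.
    Its skeletal filtration gives a spectral sequence
    $E^1_{p,q}=H_q(BZ_p)\Rightarrow H_{p+q}(\|Z\|)$, in which $d^1$ is the
    alternating sum of the faces \cite[Section 1]{erw}.
  \item There is a non-trivial group $\Gamma$ with
    $\widetilde{H}_*(B\Gamma;\bZ)=0$, for example the group of compactly supported
    homeomorphisms of $\mathbb{R}$ \cite{mather}.
  \end{enumerate}
\end{paragr}

\begin{paragr}
  Let $Y$ be the presheaf of groupoids on $\Delta'$ with $Y_1=\Gamma$, viewed as a
  groupoid with one object, and $Y_n=e$ for $n\neq1$. Put $A=I_{\Delta'}(Y)$.
  A morphism $[m]\to[n]$ of $A$ is a pair $(f,k)$, with $f$ in $\Delta'$, where
  $k\in\Gamma$ if $m=1$ and $k=1$ otherwise. The composite $(f',k')(f,k)$ is
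  $(f'f,k'k)$ if $f$ is an identity, and $(f'f,k)$ if not.
\end{paragr}

\begin{prop}
  The category $A$ is groupoidal weak test, but not weak test.
\end{prop}
\begin{proof}
  Let $C$ be a small category and $Z=I_{\Delta'}^*(C)$. The projections
  $A/[n]\to\Delta'/[n]$ are equivalences of categories, natural in the object
  $[n]$ of $A$. Precomposing with them gives an objectwise equivalence from the
  restriction of $Z$ along $A\to\Delta'$ to $I_A^*(C)$, and hence an equivalence
  of categories $I_{\Delta'}(Y\times Z)\to G_A(C)$. Its composite with the co-unit
  of $A$ is
  \[
    I_{\Delta'}(Y\times Z)\longrightarrow I_{\Delta'}(Z)=G_{\Delta'}(C)
    \longrightarrow C.
  \]
  The second arrow is a weak equivalence by \ref{facts}(a) and
  Theorem~\ref{main}(ii). For the first, consider the section $Z\to Y\times Z$
  given by the unique objects of the $Y_n$. It is an isomorphism in all degrees
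  except $1$, so
  \[
    \|Y\times Z\|=\|Z\|\cup_{BZ_1\times[0,1]}(BZ_1\times S),
  \]
  where $S$ is the unreduced suspension of $B\Gamma$ and $[0,1]\subset S$ is the
  meridian through the base point. The CW-complex $S$ is simply connected and
  acyclic, so it deformation retracts onto this meridian. Thus the section, and
  hence the first arrow, is a weak equivalence. This shows that $A$ is groupoidal
  weak test.

  Now let $J$ be the contractible groupoid with two objects. It has a terminal
  object, so it suffices to show that $F_A(J)$ is not aspherical. For
  $X=i_A^*(J)$, the set $X_n$ is the set of subsets of $\mathrm{Ob}(A/[n])$, and
  morphisms act by inverse image. The morphisms $(f,1)$ make $X$ a
  semi-simplicial set. We have $F_A(J)\cong I_{\Delta'}(V)$, where $V_1$ is the
  action groupoid of $\Gamma$ on $X_1$ and $V_n=X_n$ for $n\neq1$. In the spectral
  sequence of $V$ we have $E^1_{0,1}=0$, so $E^\infty_{2,0}=E^2_{2,0}$ is the
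  homology of
  \[
    \bZ[X_3]\longrightarrow\bZ[X_2]\longrightarrow\bZ[X_1/\Gamma].
  \]
  Choose $d\colon[1]\to[2]$ and $k\neq1$ in $\Gamma$, and consider the elements
  $x=\{(d,1)\}$ and $y=\{(d,k)\}$ of $X_2$. Their faces along $d$ are
  $\{(\id,1)\}$ and $\{(\id,k)\}$, which are distinct and lie in the same
  $\Gamma$-orbit. All their other faces are the empty subset. So $x-y$ is a cycle
  of the complex above. It is not a boundary, because its image under the
  differential $\bZ[X_2]\to\bZ[X_1]$ of the semi-simplicial set $X$ is non-zero.
  Hence $H_2(BF_A(J))\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cisinski} D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des
    types d'homotopie}, Ast\'erisque 308 (2006).

\bibitem{cm} D.-C. Cisinski and G. Maltsiniotis, \emph{La cat\'egorie $\Theta$ de
    Joyal est une cat\'egorie test}, J. Pure Appl. Algebra 215 (2011), 962--982.

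\bibitem{crans} S. E. Crans, \emph{Quillen closed model structures for sheaves},
  J. Pure Appl. Algebra 101 (1995), 35--57.

\bibitem{erw} J. Ebert and O. Randal-Williams, \emph{Semisimplicial spaces},
  Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem{fhs} J. Funk, P. Hofstra and B. Steinberg, \emph{Isotropy and crossed
    toposes}, Theory Appl. Categ. 26 (2012), 660--709.

\bibitem{grothendieck} A. Grothendieck, \emph{Pursuing Stacks}, manuscript
  (1983), arXiv:2111.01000.

\bibitem{guetta} L. Guetta, \emph{Presheaves of groupoids as models for homotopy
    types}, arXiv:2209.13346 (2022).

\bibitem{joyaltierney} A. Joyal and M. Tierney, \emph{On the homotopy theory of
    sheaves of simplicial groupoids}, Math. Proc. Cambridge Philos. Soc. 120
  (1996), 263--290.

\bibitem{maltsiniotis} G. Maltsiniotis, \emph{La th\'eorie de l'homotopie de
    Grothendieck}, Ast\'erisque 301 (2005).

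\bibitem{mather} J. N. Mather, \emph{The vanishing of the homology of certain
    groups of homeomorphisms}, Topology 10 (1971), 297--298.

\bibitem{quillen78} D. Quillen, \emph{Homotopy properties of the poset of
    nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{thomason} R. W. Thomason, \emph{Homotopy colimits in the category of
    small categories}, Math. Proc. Cambridge Philos. Soc. 85 (1979), 91--109.

\end{thebibliography}

\end{document}
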